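\documentclass[a4paper,oneside,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\Bad}{\mathrm{Bad}}

\title{Large loops in the loop $O(n)$ model via three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The loop $O(n)$ model gives a collection of disjoint loops on the hexagonal lattice a weight $n$ for each loop and $x$ for each edge. Crawford, Glazman, Harel and Peled proved that, for $(n,x)\in[1,1+\delta]\times[1-\delta,1]$ and $\delta$ small, a sample of a translation-invariant Gibbs measure has a bi-infinite path or infinitely many loops around each face.

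We give a short, self-contained proof of this theorem, valid for $1\le n<3/2$ and $\sqrt{2/3}<x\le 1$. It has two ingredients: (i) the XOR trick of those authors, which reduces the theorem to showing that a random set of defects does not percolate; and (ii) the observation that, if the defects did percolate, then so would three disjoint copies of them, in violation of Euler's formula. The proof needs no circle packings, graph limits, correlation inequalities or uniqueness of infinite clusters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bbH$ be the hexagonal lattice. A \emph{loop configuration} is a set $\omega$ of edges of $\bbH$ in which each vertex has degree zero or two. Its components are isolated vertices, finite cycles (\emph{loops}) and bi-infinite paths. Fix $n,x>0$, a finite subgraph $\calD$ of $\bbH$ and a loop configuration $\xi$. The loop $O(n)$ measure $\bbP^\xi_{\calD,n,x}$ is the probability measure on loop configurations that agree with $\xi$ on all edges not in $\calD$, given by
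\begin{equation}\label{eq:def}
\bbP^\xi_{\calD,n,x}(\omega)\;\propto\; x^{|\omega\cap\calD|}\,n^{\ell_\calD(\omega)} .
\end{equation}
Here $|\omega\cap\calD|$ counts the edges of $\omega$ in $\calD$, and $\ell_\calD(\omega)$ counts the loops and bi-infinite paths of $\omega$ that meet $\calD$.

\smallskip
{\bf Background.} For $0<n\le2$, the model is expected to have loops at all scales exactly when $x\ge 1/\sqrt{2+\sqrt{2-n}}$, the critical value predicted by Nienhuis~\cite{Nie82}; see~\cite{PS} for a survey. This is known on the critical curve for $1\le n\le2$~\cite{DGPS}, and on the segment $n=2$, $1/\sqrt2\le x\le1$~\cite{GM,GL}. These proofs use positively associated representations of the model.

The first result on large loops in a two-dimensional set of parameters is the main theorem of Crawford, Glazman, Harel and Peled~\cite[Theorem~1]{CGHP}, which concerns a small square with a corner at $n=x=1$. They mark some loops and edges as defects and show that a circuit avoiding the defects produces a large loop. The hard part is to find such circuits. To do so, they encode the defects as a dependent percolation on an auxiliary planar graph of unbounded degree, dominate it by an independent one, and pass to a Benjamini--Schramm limit. They then apply a theorem of Peled~\cite{Pel}, whose proof uses circle packings and an induction on scales.

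Glazman, Harel and Zelesko~\cite{GHZ} later treated the whole rectangle $[1,2]\times[1/\sqrt2,1]$, and also excluded bi-infinite paths there. Theirs is the closest work to this one. Given the loops, they view the defects as a divide and color model in the sense of~\cite{Hag}, and they prove that such models do not percolate at parameters $p\le1/2$. That proof has two parts. First, the FKG inequality is used to split the boundary of a large domain into many arcs, each with an open and a closed arm to infinity, and a topological lemma turns these arms into many infinite clusters. Second, a version of the Burton--Keane argument~\cite{BK89} shows that there cannot be infinitely many infinite clusters.

\smallskip
{\bf Results.} We reprove~\cite[Theorem~1]{CGHP} in full. The new point is that, for $p<1/3$, the absence of percolation follows from a single count of edges in a planar graph (Proposition~\ref{prop:three}). This count replaces both parts of the argument of~\cite{GHZ} just described. In comparison with~\cite{CGHP}, it removes the auxiliary graph, its limit and the theorem of~\cite{Pel}.

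Three textbook facts are used without proof: Kolmogorov's zero-one law, the Jordan curve theorem for polygons, and the consequence of Euler's formula that a finite simple bipartite planar graph has at most twice as many edges as vertices.

\smallskip
{\bf Notation.} We fix a face $\zero$ of $\bbH$. A \emph{circuit} is a finite simple cycle of $\bbH$, not necessarily contained in $\omega$. Two subgraphs \emph{meet} if they share a vertex. Since $\bbH$ is trivalent, two circuits that meet also share an edge. The symbol $\oplus$ denotes the symmetric difference of edge sets. The \emph{clusters} of a set of vertices are the components of the subgraph it induces.

\subsection{Results in the regime $1\le n<3/2$ and $\sqrt{2/3}<x\le1$}

As in~\cite{CGHP}, a probability measure on loop configurations is called a \emph{Gibbs measure} if, for each finite subgraph $\calD$, the conditional law of $\omega$ given the edges not in $\calD$ is almost surely $\bbP^\omega_{\calD,n,x}$. It is \emph{translation-invariant} if it is preserved by all translations of $\bbH$.

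\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{eq:regime}
1\le n<3/2,\qquad \sqrt{2/3}<x\le1,
\end{equation}
and let $\bbP$ be a translation-invariant Gibbs measure of the loop $O(n)$ model with edge-weight $x$. Then, $\bbP$-almost surely, $\omega$ contains a bi-infinite path or every face is surrounded by infinitely many loops of $\omega$.
\end{thm}

Since $(5/6)^2>2/3$, this gives~\cite[Theorem~1]{CGHP} with $\delta=1/6$. The contribution is the proof, as the statement is contained in that of~\cite{GHZ}. We do not recover their larger range of parameters or their exclusion of bi-infinite paths. Nor do we address the other two theorems of~\cite{CGHP}, on the antiferromagnetic Ising model and on the torus, or the extension to other trivalent lattices mentioned there.

\subsection{Outline of the main tools: the XOR trick and three colors}\label{sec:tools}

The first tool is taken from~\cite{CGHP}; we include its proof. For a finite loop configuration $\zeta$, let $s(\zeta)\in\bbZ/2\bbZ$ be the parity of the number of its loops that surround $\zero$. Fix a half-line that starts at the center of $\zero$ and avoids the vertices of $\bbH$. A circuit surrounds $\zero$ if and only if the half-line crosses an odd number of its edges. Hence $s(\zeta)$ is the parity of the number of edges of $\zeta$ crossed by the half-line, and $s(\zeta\oplus\zeta')=s(\zeta)+s(\zeta')$.

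\begin{lem}[XOR trick]\label{lem:xor}
Let $\omega$ be a loop configuration with no bi-infinite path, let $\Gamma$ be a circuit, and put $\omega'=\omega\oplus\Gamma$.
\begin{enumerate}
\item[(a)] The set $\omega'$ is a loop configuration with no bi-infinite path. The components that do not meet $\Gamma$, including isolated vertices, are the same in $\omega$ and in $\omega'$.
\item[(b)] If $\Gamma$ surrounds $\zero$, then at least one of $\omega,\omega'$ has a loop that surrounds $\zero$ and meets $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
All degrees in $\omega'$ are even, and no edge incident to a vertex off $\Gamma$ has changed. So $\omega'$ is a loop configuration, with the same components as $\omega$ among those not meeting $\Gamma$. Let $\omega_\Gamma$ and $\omega'_\Gamma$ consist of the edges of the remaining components of $\omega$ and $\omega'$. Then $\omega_\Gamma$ is finite and $\omega'_\Gamma=\omega_\Gamma\oplus\Gamma$, which proves (a). If $\Gamma$ surrounds $\zero$, then $s(\omega_\Gamma)+s(\omega'_\Gamma)=s(\Gamma)=1$, which proves (b).
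\end{proof}

The map $\omega\mapsto\omega\oplus\Gamma$ does not preserve $\bbP$ in general. It does preserve the law on the event that $\Gamma$ avoids a suitable random set of defects, so we must show that the defects do not percolate.

This is the role of the second tool. In the regime~\eqref{eq:regime}, each loop or vertex becomes a defect with probability less than $1/3$. There is therefore room for three disjoint copies of the defects, in three colors, with a positive fraction of the lattice left white. If one color percolates, then all three do, and a box of side $N$ contains order $N^2$ white patches that each touch infinite clusters of all three colors. These clusters leave the box through only $O(N)$ boundary vertices. Contracting them and the patches gives a planar graph with too many edges.

Comparing a volume with a boundary in this way is the idea of Burton and Keane~\cite{BK89}. Planarity is also known to restrict the infinite clusters of general invariant percolations; see~\cite{BK91} and the recent work~\cite{GS}, which shows that at most two of them are one-ended in the amenable case. For two colors, invariance and finite energy alone do not prevent coexistence~\cite{HM}, which is why a third color helps. We have not found the three-color argument in the literature.

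\section{$n\in[1,3/2)$, $x\in(\sqrt{2/3},1]$}

We first define the defects and derive Theorem~\ref{thm:main} from the existence of circuits that avoid them. We then reduce the existence of these circuits to a percolation statement, and prove that statement.

\subsection{Defect representation}\label{sec:defects}

The representation below is not new. The expansions in $n$ and in $x$ go back to Chayes--Machta~\cite{CM} and Edwards--Sokal~\cite{ES}, and were combined in~\cite{CGHP}. Placing the defects on one sublattice follows~\cite{GL}, where the idea is attributed to Harel and Spinka, and~\cite{GHZ}.

Let $\bbY$ be one of the two classes in the bipartition of $\bbH$, so that every edge has exactly one endpoint in $\bbY$. Declare two vertices of $\bbY$ adjacent if they lie on a common face of $\bbH$ or, equivalently, are at distance two in $\bbH$. This makes $\bbY$ a triangular lattice, whose translations are those of $\bbH$.

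A loop configuration $\omega$ with no bi-infinite path partitions $\bbY$ into \emph{blocks}. The vertices of $\bbY$ on each loop form one block, and each vertex of $\bbY$ that is isolated in $\omega$ forms a block by itself. Every block is finite and connected in $\bbY$.

Let $\bbP$ be a Gibbs measure with $n\ge1$ and $x\le1$ that almost surely has no bi-infinite path. Given $\omega\sim\bbP$, mark the blocks independently:
\begin{itemize}
\item the block of a loop is marked with probability $1-1/n$;
\item the block of an isolated vertex is marked with probability $1-x^2$.
\end{itemize}
Let $\eta\subset\bbY$ be the union of the marked blocks, and let $\mu$ be the joint law of $(\omega,\eta)$. The vertices of $\eta$ are the \emph{defects}. A circuit is \emph{defect-free} if it passes through none of them.

\begin{lem}\label{lem:invariance}
Fix a circuit $\Gamma$. Under $\mu$ conditioned on $\Gamma$ being defect-free, the pairs $(\omega,\eta)$ and $(\omega\oplus\Gamma,\eta)$ have the same law.
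\end{lem}

\begin{proof}
Condition on the edges of $\omega$ not in $\Gamma$. The only even subgraphs of $\Gamma$ are $\emptyset$ and $\Gamma$, so exactly two configurations remain possible, say $\omega_0$ and $\omega_1=\omega_0\oplus\Gamma$. For $j\in\{0,1\}$, let $e_j$ be the number of edges of $\omega_j$ in $\Gamma$, let $\ell_j$ be the number of its loops that meet $\Gamma$, and let $v_j$ be the number of its isolated vertices in $\bbY\cap\Gamma$.

By the Gibbs property for $\calD=\Gamma$, the probability of $\omega_j$ is proportional to $x^{e_j}n^{\ell_j}$. A loop that meets $\Gamma$ shares an edge with it, and hence a vertex of $\bbY$. So the blocks that meet $\Gamma$ are those of the $\ell_j$ loops and the $v_j$ isolated vertices. Given $\omega=\omega_j$, none of them is marked with probability $n^{-\ell_j}x^{2v_j}$. The probability that $\omega=\omega_j$ and $\Gamma$ is defect-free is thus proportional to
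\[
x^{e_j}n^{\ell_j}\cdot n^{-\ell_j}x^{2v_j}=x^{e_j+2v_j}.
\]
Summing the degrees in $\omega_j$ of the vertices of $\bbY\cap\Gamma$ gives
\[
2\big(|\bbY\cap\Gamma|-v_j\big)=e_j+b,
\]
where $b$ counts the edges of $\omega_j\setminus\Gamma$ whose endpoint in $\bbY$ lies on $\Gamma$. Since $b$ does not depend on $j$, neither does $e_j+2v_j$. Hence, given also that $\Gamma$ is defect-free, $\omega_0$ and $\omega_1$ are equally likely.

In either case, $\eta$ is then obtained by independently marking the blocks that do not meet $\Gamma$. By Lemma~\ref{lem:xor}(a), these blocks and their marking probabilities are the same for $\omega_0$ and $\omega_1$. So the conditional law of $\eta$ does not depend on $j$ either.
\end{proof}

\begin{prop}[Defect-free circuits]\label{prop:circuits}
Assume~\eqref{eq:regime}, and let $\bbP$ be a translation-invariant Gibbs measure that almost surely has no bi-infinite path. For every finite set $U$ of vertices of $\bbH$, there is $\mu$-almost surely a defect-free circuit that surrounds $\zero$ and avoids $U$.
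\end{prop}

The proposition is proved in Sections~\ref{sec:duality}--\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:circuits}]
Let $\Bad$ be the event that there is no bi-infinite path and only finitely many loops surround $\zero$. Only finitely many loops can separate two given faces. Hence $\Bad$ is translation-invariant, and it is the complement of the event in the theorem. By Lemma~\ref{lem:xor}(a), it is invariant under $\omega\mapsto\omega\oplus\Gamma$ for each circuit $\Gamma$. Any two loop configurations that differ in finitely many edges are related by finitely many such maps, so $\Bad$ is a tail event.

Suppose that $\bbP(\Bad)>0$. Then $\bbP(\,\cdot\mid\Bad)$ is again a translation-invariant Gibbs measure, so we may assume that $\bbP(\Bad)=1$. We can then choose a finite set $U$ of vertices such that the event
\[
A=\{\text{some loop surrounds $\zero$ and has a vertex outside $U$}\}
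\]
satisfies $\bbP(A)<1/2$.

Enumerate the circuits that surround $\zero$ and avoid $U$, and let $\Gamma(\eta)$ be the first one that is defect-free. It exists almost surely by Proposition~\ref{prop:circuits}. For each circuit $\gamma$, the event $\{\Gamma(\eta)=\gamma\}$ depends only on $\eta$ and implies that $\gamma$ is defect-free. Lemma~\ref{lem:invariance} therefore gives
\[
\mu\big(\omega\oplus\Gamma(\eta)\in A\big)
=\sum_\gamma\mu\big(\Gamma(\eta)=\gamma,\ \omega\oplus\gamma\in A\big)
=\sum_\gamma\mu\big(\Gamma(\eta)=\gamma,\ \omega\in A\big)=\bbP(A).
\]
By Lemma~\ref{lem:xor}(b), at least one of $\omega$ and $\omega\oplus\Gamma(\eta)$ lies in $A$. Thus $2\,\bbP(A)\ge1$, a contradiction.
\end{proof}

\subsection{From finite clusters to defect-free circuits}\label{sec:duality}

The next lemma is the usual planar duality.

\begin{lem}\label{lem:duality}
Suppose that all clusters of $\eta\subset\bbY$ are finite, and let $U$ be a finite set of vertices of $\bbH$. Then some circuit surrounds $\zero$ and avoids $U\cup\eta$.
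\end{lem}

\begin{proof}
Enlarge $U$ so that it contains a vertex of $\zero$. Let $K$ be the union of $U$ and all clusters of $\eta$ in which some vertex lies on a common face with a vertex of $U$. Let $W$ be the set of faces that contain a vertex of $K$. Both sets are finite, and $\zero\in W$.

The edges separating a face in $W$ from a face not in $W$ form a finite loop configuration $\partial W$. The half-line of Section~\ref{sec:tools} starts in $W$ and eventually leaves it for good, so $s(\partial W)=1$. Hence some loop $\Gamma$ of $\partial W$ surrounds $\zero$.

The three faces at a vertex of $K$ all belong to $W$, so $\Gamma$ avoids $K$, and in particular $U$. Suppose that $y\in\eta$ lies on $\Gamma$. Then $y$ lies on a face of $W$, and this face contains some $u\in K$. If $u\in U$, then $y\in K$ by definition. Otherwise, $u$ belongs to a cluster of $\eta$ contained in $K$, and $y$ is equal or adjacent to $u$ in $\bbY$, so again $y\in K$. This is a contradiction.
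\end{proof}

\subsection{Three colors cannot percolate}\label{sec:three}

The following statement does not involve the loop model. It is a special case of the result of~\cite{GHZ} on divide and color models; its proof is the main point of this paper.

\begin{prop}\label{prop:three}
Let $\calB$ be a random partition of the triangular lattice into finite connected blocks, with translation-invariant law, and let $p<1/3$. Given $\calB$, mark the blocks independently, each with probability at most $p$. Then, almost surely, the union of the marked blocks has no infinite cluster.
\end{prop}

\begin{proof}
Given $\calB$, color the blocks independently: each receives each of the colors $1,2,3$ with probability $p$, and is left white with probability $1-3p>0$. The resulting coloring of the vertices has a translation-invariant law, which we denote by $\mathbf P$. Color $1$ stochastically dominates the marked set, so it is enough to show that it has no infinite cluster. Suppose that it has one with positive probability.

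Identify the vertices with $\bbZ^2$, with edges in the directions $(1,0)$, $(0,1)$ and $(1,-1)$, and write $Q_N=\{-N,\dots,N\}^2$. Call a finite connected set of vertices a \emph{hub} if it is entirely white and is adjacent to an infinite cluster of each of the colors $1,2,3$.

\smallskip
\emph{Step 1: some fixed set is a hub with positive probability.}
Recoloring finitely many blocks does not affect whether color $i$ has an infinite cluster. By Kolmogorov's law, the conditional probability of this event given $\calB$ is zero or one, and by symmetry it is the same for $i=1,2,3$. So, with positive probability, all three colors have infinite clusters.

On this event, take a box that meets an infinite cluster of each color, and let $S$ be the union of the blocks that meet the box. The set $S$ is finite and connected. For each color, take an infinite self-avoiding path of that color starting in $S$, and keep its part after the last visit to $S$. This shows that the following event occurs:
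\[
A_S=\left\{\begin{array}{c}
\text{$S$ is a union of blocks and, for $i=1,2,3$, some infinite}\\
\text{self-avoiding path of color $i$ starts next to $S$ and avoids $S$}
\end{array}\right\}.
\]
There are only countably many finite sets, so $\mathbf P(A_S)>0$ for some deterministic finite connected $S$. Given $\calB$, the event $A_S$ is independent of the colors of the blocks contained in $S$, of which there are at most $|S|$. Therefore
\[
\theta:=\mathbf P(\text{$S$ is a hub})\ge(1-3p)^{|S|}\,\mathbf P(A_S)>0 .
\]

\emph{Step 2: planarity allows few hubs.}
Choose $L$ with $S\subset Q_L$ and put $m=2L+1$. For $k\ge1$, put $N=m(k+1)$. The translates $S+mz$, $z\in Q_k$, are pairwise disjoint and contained in $Q_{N-1}$. Let $h$ be the number of them that are hubs. By translation invariance,
\begin{equation}\label{eq:volume}
\mathbf E[h]=\theta\,(2k+1)^2 .
\end{equation}

Restrict the coloring to $Q_N$. Call a cluster of color $1$, $2$ or $3$ of this restriction an \emph{arm} if it meets $Q_N\setminus Q_{N-1}$. Arms are disjoint, so their number $a$ is at most $|Q_N\setminus Q_{N-1}|=8N$. Each of the $h$ hubs is adjacent to an arm of each color, and hence to at least three different arms.

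The $h$ hubs and the $a$ arms are pairwise disjoint connected sets in a planar graph. Contract each of them to a point, keep one edge for each adjacent pair of a hub and an arm, and delete everything else. The result is a simple bipartite planar graph with $h+a$ vertices and at least $3h$ edges. By Euler's formula, $3h\le2(h+a)$. Thus, for every coloring,
\[
h\le 2a\le16\,m\,(k+1).
\]
For large $k$, this contradicts~\eqref{eq:volume}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:circuits}}\label{sec:proof}

The blocks of $\omega$ form a translation-invariant random partition of the triangular lattice $\bbY$ into finite connected sets. Given this partition, the blocks are marked independently: the singletons with probability $1-x^2$, and the others with probability $1-1/n$. By~\eqref{eq:regime},
\[
p:=\max\{1-x^2,\ 1-1/n\}<1/3 .
\]
Proposition~\ref{prop:three} shows that all clusters of $\eta$ are almost surely finite, and Lemma~\ref{lem:duality} then provides the required circuit. This proves Proposition~\ref{prop:circuits}, and with it Theorem~\ref{thm:main}. \qed

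\end{document}
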